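\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\id}{Id}

\title{Petals and Books from One Vertex:\\
A short proof for the largest Laplacian spectral gap from $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jost, Mulas and Zhang showed that the normalized Laplacian of a connected graph with at least three vertices has an eigenvalue in $[\frac12,\frac32]$, and that the graphs with no eigenvalue in $(\frac12,\frac32)$ are exactly the petal graphs and the book graphs. We give a short, self-contained proof of both statements. If the gap $\varepsilon$ from $1$ is at least $\frac12$, we find a vertex whose two-step return probability $p$ satisfies $\varepsilon^2\le p(1-p)$. This gives the bound, and equality at this one vertex determines the graph. The same argument gives their bound $\sqrt{d-1}/d$ for smallest degree $d\ge2$.

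\vspace{0.2cm}
\noindent{\bf Keywords:} Normalized Laplacian; Spectral gaps; Eigenvalue 1; Return probability; Friendship graph
\end{abstract}

\section{Introduction}

A sharp eigenvalue estimate has two parts: an inequality, and a description of the objects that attain it. Ideally, the second part is read off from the proof of the first. Here we give a proof of this kind for an estimate on the normalized Laplacian. For a connected, finite, simple graph $\Gamma=(V,E)$ with $N\ge3$ vertices, this operator acts on functions $f:V\to\mathbb R$ by
\[
\Delta f=f-Pf,\qquad Pf(v):=\frac1{d_v}\sum_{w\sim v}f(w),
\]
where $d_v$ is the degree of $v$. Thus $P$ is the transition operator of the simple random walk.

The eigenvalues $0=\lambda_1<\lambda_2\le\ldots\le\lambda_N\le2$ of $\Delta$ are best understood near the two ends of the spectrum, where they measure expansion and bipartiteness \cite{Chung,BJ}. Gaps in the interior were studied for cubic graphs by Koll\'ar and Sarnak \cite{KS}. For arbitrary graphs, Jost, Mulas and Zhang \cite{JMZ} considered
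\[
\varepsilon:=\min_i|1-\lambda_i|,
\]
proved that $\varepsilon\le\frac12$, and found all graphs with $\varepsilon=\frac12$. They also proved that $\varepsilon\le\sqrt{d-1}/d$ if the smallest degree is $d\ge2$. For $d\ge3$, Guo and Zhang \cite{GZ} later showed that the latter bound is attained precisely by the incidence graphs of projective planes of order $d-1$.

The only proof we know of the bound $\frac12$ and of its equality case is the original one. It uses some twenty auxiliary statements, most of which restrict the possible configurations of vertices of small degree. The equality case is a second analysis, with separate arguments for $d\ge3$, $d=2$ and $d=1$, the last by minimal counterexample.

Our proof consists of three short lemmas: an inequality that holds at every vertex, an application of Cauchy--Schwarz, and the choice of a good vertex. It needs no induction and no list of configurations, and it uses only basic linear algebra. In Section~\ref{sec:main} we state the results, prove the inequality and describe the earlier ideas on which we build. In Section~\ref{sec:proof} we complete the proof.

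\section{Main result}\label{sec:main}

From now on $\Gamma$ is as above, $\mathcal N(v)$ is the set of neighbors of $v$, and $\delta_v$ is the indicator function of $v$. The extremal graphs are the following, named as in \cite{JMZ}.

\begin{definition}[Petal graph]
For $m\ge1$, the $m$--\emph{petal graph}, or friendship graph, consists of $m$ triangles that share a vertex $x$ and are otherwise disjoint. It has $2m+1$ vertices.
\end{definition}

\begin{definition}[Book graph]
For $m\ge1$, the $m$--\emph{book graph} consists of two distinct vertices $x,y$ joined by $m$ internally disjoint paths $x\sim v_i\sim w_i\sim y$. It has $2m+2$ vertices.
\end{definition}

\begin{theo}[Jost--Mulas--Zhang \cite{JMZ}]\label{thm:main}
Every connected graph $\Gamma$ with $N\ge3$ vertices satisfies $\varepsilon\le\frac12$. The graphs with $\varepsilon=\frac12$ are exactly the petal graphs ($N$ odd) and the book graphs ($N$ even).
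\end{theo}

Their degree-dependent bound will follow from the same lemmas.

\begin{theo}[Jost--Mulas--Zhang \cite{JMZ}]\label{thm:degree}
If $\Gamma$ has smallest degree $d\ge2$, then $\varepsilon\le\sqrt{d-1}/d$.
\end{theo}

The operator $P$ is self-adjoint for $\langle f,h\rangle:=\sum_v d_vf(v)h(v)$, and its eigenvalues $1-\lambda_i$ lie in $[-1,1]$. Hence the spectrum of $P^2$ lies in $[\varepsilon^2,1]$, so that both
\[
M:=P^2-\varepsilon^2\id\qquad\text{and}\qquad(\id-P^2)M
\]
are positive semidefinite. For all $u,v\in V$ we have
\begin{equation}\label{eq:entries}
\langle P^2\delta_v,\delta_u\rangle=d_u\cdot P^2\delta_v(u)=\sum_{w\in\mathcal N(u)\cap\mathcal N(v)}\frac1{d_w}.
\end{equation}
To each vertex $v$ we attach three numbers:
\begin{align*}
p(v)&:=P^2\delta_v(v)=\frac1{d_v}\sum_{w\sim v}\frac1{d_w},\\
g(v)&:=\langle M\delta_v,\delta_v\rangle=\sum_{w\sim v}\Bigl(\frac1{d_w}-\varepsilon^2\Bigr)\ge0,\\
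S(v)&:=\sum_{w\sim v}\frac1{d_w^2}\Bigl(g(w)-\frac1{d_v}\Bigr).
\end{align*}
The first is the probability that the random walk from $v$ is back at $v$ after two steps. Finally, let $U_v$ be the set of vertices joined to $v$ by a walk of even length. If $\Gamma$ is bipartite, this is the side containing $v$; otherwise it is $V$.

The next lemma bounds $\varepsilon$ by the degrees near a single vertex.

\begin{lemma}\label{lemma:local}
For every vertex $x$,
\begin{equation}\label{eq:local}
\varepsilon^2+\frac{S(x)}{d_x}\le p(x)\bigl(1-p(x)\bigr).
\end{equation}
If equality holds, then every $u\ne x$ has at most one common neighbor with $x$, and $M\delta_x$ is constant on $U_x$.
\end{lemma}

\begin{proof}
Write $p=p(x)$. Using \eqref{eq:entries} and dropping the cross terms of each square, we get
\begin{align}
\|P^2\delta_x\|^2
&=d_xp^2+\sum_{u\ne x}\frac1{d_u}\Biggl(\sum_{w\in\mathcal N(u)\cap\mathcal N(x)}\frac1{d_w}\Biggr)^2\notag\\
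&\ge d_xp^2+\sum_{w\sim x}\frac1{d_w^2}\sum_{u\in\mathcal N(w)\setminus\{x\}}\frac1{d_u}\label{eq:cross}\\
&=d_xp^2+\sum_{w\sim x}\frac1{d_w^2}\Bigl(g(w)+\varepsilon^2d_w-\frac1{d_x}\Bigr)
=d_xp^2+S(x)+\varepsilon^2d_xp.\notag
\end{align}
Therefore
\begin{align*}
0\le\langle(\id-P^2)M\delta_x,\delta_x\rangle
&=(1+\varepsilon^2)d_xp-\varepsilon^2d_x-\|P^2\delta_x\|^2\\
&\le d_x(p-p^2-\varepsilon^2)-S(x),
\end{align*}
which is \eqref{eq:local}.

Suppose that equality holds. Then no cross term was dropped in \eqref{eq:cross}, which is the claim on common neighbors. Also, $(\id-P^2)M\delta_x=0$ by semidefiniteness. So the value of $M\delta_x$ at any vertex is an average, with positive weights, of its values at the vertices reached in two steps. Its maximum over $U_x$ thus propagates along walks of length two, and hence to all of $U_x$.
\end{proof}

\begin{rmk}
Passing to $P^2$ and testing on functions supported on two vertices are ideas from \cite{JMZ}, used again in \cite{GZ}. In particular, the additive inequality in Lemma~\ref{lemma:pair} below is their basic estimate, in different notation. What we add is Lemma~\ref{lemma:local}, which also exploits the upper bound $P^2\le\id$, and the choice of $x$ in Lemma~\ref{lemma:vertex}.

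The inequality $\langle(\id-P^2)M\delta_x,\delta_x\rangle\ge0$ is an instance of the variance bound of Bhatia and Davis \cite{BD}. Comparing second and fourth spectral moments is also a known method. For traces of adjacency matrices it was used by van Dam, Haemers and Koolen \cite{DHK} to bound the energy, and by Acharya, Jiang and Zhang \cite{AJZ} to bound the median eigenvalues. Conditions on the sums \eqref{eq:entries}, similar to our equality condition, appear in van Dam and Omidi's description of the graphs with three normalized Laplacian eigenvalues \cite{DO}. None of these results is needed here.
\end{rmk}

\section{Proof of the main result}\label{sec:proof}

In Section~\ref{sec:upper} we find a vertex $x$ with $S(x)\ge0$ and deduce the upper bounds. In Section~\ref{sec:optimal} we recover the extremal graphs from that vertex.

\subsection{Upper bound}\label{sec:upper}

We first show that a sum $S(v)$ has at most one negative term.

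\begin{lemma}\label{lemma:pair}
If $u$ and $w$ are distinct neighbors of $v$, then
\[
g(u)g(w)\ge\frac1{d_v^2}\qquad\text{and}\qquad g(u)+g(w)\ge\frac2{d_v}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality for $M$ and by \eqref{eq:entries},
\[
\frac{g(u)+g(w)}2\ge\sqrt{g(u)g(w)}\ge\langle M\delta_u,\delta_w\rangle=\langle P^2\delta_u,\delta_w\rangle\ge\frac1{d_v}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:vertex}
If $\varepsilon^2\ge\frac1{d_w}\bigl(1-\frac1{d_w}\bigr)$ for all $w\in V$, then $S(x)\ge0$ for some vertex $x$.
\end{lemma}

\begin{proof}
The hypothesis gives
\begin{equation}\label{eq:g-upper}
g(u)\le\sum_{w\sim u}\frac1{d_w^2}\qquad\text{for all }u\in V.
\end{equation}
Let $v$ be a vertex at which $g$ is largest. We claim that
\begin{equation}\label{eq:g-lower}
g(v)\ge\frac1{d_z}\qquad\text{for all }z\in V.
\end{equation}
If $d_z\ge2$, apply Lemma~\ref{lemma:pair} to two neighbors of $z$. If $d_z=1$, there is a path $z\sim w\sim u$ with $u\ne z$, because $\Gamma$ is connected and $N\ge3$. Then $g(z)\le1/d_w^2\le g(z)g(u)$ by \eqref{eq:g-upper} and Lemma~\ref{lemma:pair}, so $g(v)\ge g(u)\ge1$. This proves \eqref{eq:g-lower}.

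If $v$ has a neighbor $x$ of degree $1$, then $S(x)=(g(v)-1)/d_v^2\ge0$ by \eqref{eq:g-lower}. Otherwise, we show that $S(v)\ge0$. This is clear unless some neighbor $z$ of $v$ has $\eta:=1/d_v-g(z)>0$. In that case, Lemma~\ref{lemma:pair} gives $g(w)-1/d_v\ge\eta$ for every other neighbor $w$ of $v$. Using \eqref{eq:g-upper}, \eqref{eq:g-lower} and $d_z\ge2$ in turn, we obtain
\[
S(v)\ge\eta\Biggl(\sum_{w\sim v}\frac1{d_w^2}-\frac2{d_z^2}\Biggr)
\ge\eta\Bigl(g(v)-\frac2{d_z^2}\Bigr)
\ge\eta\Bigl(\frac1{d_z}-\frac2{d_z^2}\Bigr)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:main}]
Suppose that $\varepsilon\ge\frac12$. Since $t(1-t)\le\frac14$ for all real $t$, Lemma~\ref{lemma:vertex} provides a vertex $x$ with $S(x)\ge0$. By Lemma~\ref{lemma:local},
\begin{equation}\label{eq:chain}
\frac14\le\varepsilon^2\le\varepsilon^2+\frac{S(x)}{d_x}\le p(x)\bigl(1-p(x)\bigr)\le\frac14.
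\end{equation}
Hence $\varepsilon=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
All the numbers $1/d_w$ and $p(w)$ lie in $[0,1/d]$, and on this interval $t(1-t)\le(d-1)/d^2$. If $\varepsilon^2>(d-1)/d^2$, then Lemmas~\ref{lemma:vertex} and~\ref{lemma:local} give a vertex $x$ with $\varepsilon^2\le p(x)(1-p(x))\le(d-1)/d^2$, a contradiction.
\end{proof}

\subsection{Optimal cases}\label{sec:optimal}

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:main}]
Let $\varepsilon=\frac12$, and take $x$ as in \eqref{eq:chain}. Then $p(x)=\frac12$ and equality holds in Lemma~\ref{lemma:local}. So $M\delta_x$ is constant on $U_x$, with value $M\delta_x(x)=p(x)-\varepsilon^2=\frac14$. By \eqref{eq:entries} and Lemma~\ref{lemma:local}, every $u\in U_x\setminus\{x\}$ therefore has exactly one common neighbor $w$ with $x$, and
\begin{equation}\label{eq:four}
d_ud_w=4.
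\end{equation}

Suppose that a neighbor $w$ of $x$ has $d_w\ge3$, and pick $u\in\mathcal N(w)\setminus\{x\}$. Then \eqref{eq:four} forces $d_w=4$ and $d_u=1$, so $g(u)=0$. This contradicts Lemma~\ref{lemma:pair}, which gives $g(u)g(x)>0$. Thus $1/d_w\ge\frac12$ for all $w\sim x$. The average of these numbers is $p(x)=\frac12$, so every neighbor of $x$ has degree $2$.

Let $v_1,\ldots,v_k$ be the neighbors of $x$, and let $w_i$ be the neighbor of $v_i$ other than $x$. By the first paragraph, the $w_i$ are distinct, they have degree $2$, and
\[
U_x=\{x,w_1,\ldots,w_k\}.
\]
\begin{enumerate}
\item If $\Gamma$ is not bipartite, then $V=U_x$ has $k+1$ elements. So $x$ is adjacent to all other vertices, and each of these has exactly one further neighbor. Hence $\Gamma$ is a petal graph.
\item If $\Gamma$ is bipartite, then $P$ interchanges the functions supported on the two sides. Since $\varepsilon>0$, it is invertible, so the sides have equal size. Thus $V\setminus U_x=\{v_1,\ldots,v_k,y\}$ for one further vertex $y$. Each $w_i$ has degree $2$ and is not adjacent to $v_j$ for $j\ne i$, so $w_i\sim y$. Hence $\Gamma$ is a book graph.
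\end{enumerate}

Conversely, let $\Gamma$ be a book graph or a petal graph, and put $y:=x$ in the latter case. Each $u\sim y$ has just one other neighbor $u'$. It satisfies $\mathcal N(u')=\{x,u\}$, and $u\mapsto u'$ is a bijection from $\mathcal N(y)$ to $\mathcal N(x)$. So, for every $f:V\to\mathbb R$ and every $u\sim y$,
\[
4P^2f(u)=f(u)+f(x)+2Pf(y),\qquad 4P^2f(x)=2f(x)+2Pf(y).
\]
Hence $(4P^2-\id)f$ is constant on $\{x\}\cup\mathcal N(y)$. For a petal graph this set is $V$. For a book graph it is one side of the bipartition, and by symmetry the function is constant on the other side too. In both cases it is fixed by $P^2$, so $(\id-P^2)(4P^2-\id)=0$. All eigenvalues of $P$ thus lie in $\{\pm\frac12,\pm1\}$. This gives $\varepsilon\ge\frac12$, and $\varepsilon=\frac12$ by the upper bound.
\end{proof}

\end{document}
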